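\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dq}{\partial_q}
\newcommand{\Forc}{\mathrm{Forcing}}

\title{Characteristics, the Volterra Lattice and Counting Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hermitian matrix model with a $2\nu$-valent interaction produces two families of generating functions for maps of genus $g$. The functions $e_g$ come from the partition function, and the functions $z_g$ come from the recurrence coefficients of the associated orthogonal polynomials. Ercolani proved that both are rational functions, of a specific shape, of the generating function $z_0$ for the generalized Catalan numbers.

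We give a short proof of both theorems. When the quadratic coupling is allowed to vary, the recurrence coefficients solve the Volterra lattice, whatever the valence. In suitable coordinates the derivative along the characteristics of the limiting Burgers equation is diagonal on monomials. Inverting it once gives $z_g$, and inverting it twice gives $e_g$. The argument also yields the exact pole orders and shows that all coefficients are polynomials in $\nu$.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the shape of the coefficients in the large $N$ expansion
$$
\log\big(Z_N(t)/Z_N(0)\big)\sim N^2e_0(t)+e_1(t)+\frac1{N^2}e_2(t)+\cdots
$$
for Hermitian matrices with potential $\frac12\lambda^2+t\lambda^{2\nu}$, and in a companion expansion with coefficients $z_g$. The two main results of Ercolani's paper \cite{E1} express $e_g$ ($g\ge2$) and $z_g$ ($g\ge1$) as rational functions of one algebraic function $z_0$, with a single pole.

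These coefficients satisfy a hierarchy of linear differential equations. The difficulty is that integrating the hierarchy might create logarithms, or poles at $z_0=0$ coming from constants of integration. We arrange the equations so that each integration amounts to dividing the coefficients of a power series by positive integers. Neither problem can then arise.

\subsection{The Ensembles and the Genus Expansion}
Let $\nu\ge2$ be an integer. For $q>0$ and $t\ge0$ put $V(\lambda)=\frac q2\lambda^2+t\lambda^{2\nu}$ and
$$
Z_{n,N}(q,t)=\int_{\mathbb R^n}\prod_{j<k}(\lambda_j-\lambda_k)^2\prod_{j=1}^ne^{-NV(\lambda_j)}\,d^n\lambda,
\qquad
\tau_{n,N}^2(q,t)=\frac{Z_{n,N}(q,t)}{Z_{n,N}(q,0)} .
$$
The ensembles of \cite{E1} have $q=1$, and $Z_N(t)=Z_{N,N}(1,t)$. The following theorem of Ercolani and McLaughlin defines the $e_g$. Apart from textbook facts about orthogonal polynomials, it is the only result we quote in the proofs.

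\begin{thm}[\cite{EM}]\label{EM}
There is $T>0$ such that, uniformly for $0\le t<T$,
$$
\log\tau^2_{N,N}(1,t)\sim\sum_{g\ge0}N^{2-2g}e_g(t)\qquad(N\to\infty),
$$
and this expansion may be differentiated term by term in $t$. Each $e_g$ is analytic near $t=0$, with Taylor series $\sum_{j\ge1}\kappa_g(j)(-t)^j/j!$. Here $\kappa_g(j)$ is the number of labelled maps of genus $g$ with $j$ vertices, all of valence $2\nu$.
\end{thm}

The only map count we need is the number of noncrossing pairings of $2\nu$ half-edges, $\kappa_0(1)=\frac1{\nu+1}\binom{2\nu}{\nu}$.

\subsection{Recurrence Coefficients and the Function $z_0$}
The monic orthogonal polynomials for the weight $e^{-NV}$ satisfy $\lambda\pi_n=\pi_{n+1}+b^2_{n,N}\pi_{n-1}$. For $q=1$ and $x=n/N$ near $1$, it was shown in \cite{EMP} that
\begin{equation}\label{zexp}
b^2_{n,N}\sim x\sum_{g\ge0}n^{-2g}z_g(s),\qquad s=-x^{\nu-1}t .
\end{equation}
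The function $z_g$ counts maps of genus $g$ with two legs. The leading term is the solution, analytic at $s=0$, of
\begin{equation}\label{catalan}
z_0=1+c_\nu s z_0^\nu,\qquad c_\nu=\nu\binom{2\nu}{\nu}.
\end{equation}
Both \eqref{zexp} and \eqref{catalan} are rederived below. We regard $z_g(s)$ and $e_g(-s)$ as functions of $z_0$, and we abbreviate
$$
D=\nu-(\nu-1)z_0,\qquad\text{so that}\qquad 1-D=(\nu-1)(z_0-1).
$$
The Bernoulli numbers are denoted by $B_{2g}$.

\subsection{Main Results}

\subsubsection{The First Main Result}
\begin{thm}\label{main1}
For $g\ge2$ there are polynomials $Q\in\Q[\nu,z_0]$ and $C^{(g)}_\ell\in\Q[\nu]$ such that, for every $\nu\ge2$,
$$
e_g=\frac{(z_0-1)\,Q(z_0)}{D^{5g-5}}
=-\frac{B_{2g}}{2g(2g-2)}+\sum_{\ell=0}^{3g-3}\frac{C^{(g)}_\ell(\nu)}{D^{2g-2+\ell}} .
$$
For every $\nu\ge2$, $Q$ has degree $5g-6$ in $z_0$ and the pole has order exactly $5g-5$.
\end{thm}

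\subsubsection{The Second Main Result}
\begin{thm}\label{main2}
For $g\ge1$ there are polynomials $P_{3g-2}\in\Q[\nu,z_0]$, of degree $3g-2$ in $z_0$, and $a^{(g)}_\ell\in\Q[\nu]$ such that, for every $\nu\ge2$,
$$
z_g=\frac{z_0(z_0-1)\,P_{3g-2}(z_0)}{D^{5g-1}}
=z_0\sum_{\ell=0}^{3g-1}\frac{a^{(g)}_\ell(\nu)}{D^{2g+\ell}} .
$$
For every $\nu\ge2$ the pole has order exactly $5g-1$.
\end{thm}

These statements contain the two main theorems of \cite{E1}. There the coefficients are only asserted to be rational in $\nu$, and the degree and pole order for $e_g$ are left undetermined.

\subsection{Earlier Proofs and Sources of the Method}
The proof in \cite{E1} uses the $2\nu$-th Toda flow, whose right side is a sum over lattice walks. A long binomial identity excludes logarithms, and an extension of the Riemann--Hilbert analysis to $t=\infty$ excludes poles at $z_0=0$. The range of exponents in Theorem \ref{main1} was obtained in \cite{E2}. The constant term was conjectured and later confirmed by Ercolani, Lega and Tippings; see the account in \cite[\S1]{GXYZ}. In that paper Garcia-Failde, Xu, Yang and Zagier give further proofs of the refined formula, and they deduce that the $C^{(g)}_\ell$ are polynomials from the Hodge--GUE correspondence \cite{DLYZ}.

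There are two other routes to rationality. The string equation \cite{BIZ,AMM,EW} gives $z_g$ without integration, once a walk sum or a resolvent has been expanded, but it leaves $e_g$ as an integral. Loop equations \cite{ACKM,Ey} apply to general potentials. They proceed by an induction over surfaces with boundaries, followed by a separate argument for closed surfaces. Our proof uses no walk sums, string or loop equations, moduli spaces, or analysis at large $t$.

Several of its ingredients are borrowed.
\begin{itemize}
\item The lattice identities of Appendix \ref{app} are classical. The Volterra lattice is that of Kac and van Moerbeke \cite{KvM}. The deformation of the quadratic coupling and the identity \eqref{BI} were used for the free energy by Bleher and Its \cite{BI}.
\item Combining a low equation of an integrable hierarchy with homogeneity is a familiar way to obtain recursions for maps \cite{CC,KZ,Lo}.
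\item Solving a perturbed Burgers equation order by order along characteristics is the mechanism of the quasi-triviality theorems \cite{LZ,DY}.
\item Inverting the second difference by Bernoulli numbers is standard. It appears in \cite{GXYZ}, where, for triangulations, a second expression for a derivative of the free energy helps to remove constants of integration.
\end{itemize}
Our contribution is the choice of monomials in Lemma \ref{key}, together with the observation that the three second derivatives of the free energy assemble into the square of the same diagonal operator.

\subsection{Outline}
Section \ref{background} states the continuum equations and proves the key lemma. Theorem \ref{main2} is proved in Section \ref{zg} and Theorem \ref{main1} in Section \ref{eg}, with upper bounds for the degrees and pole orders. Section \ref{exact} shows that these bounds are attained, and Section \ref{examples} gives examples. Appendix \ref{app} derives the continuum equations.

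\section{Background on the Continuum Equations}\label{background}

\subsection{Scalings and Grades}
Put
$$
\ep=1/N,\qquad x=n/N,\qquad s=-t\,x^{\nu-1}q^{-\nu}.
$$
The independent variables are $(x,q,t)$, near $(1,1,0)$. We say that a function has \emph{grade} $m$ if it equals $x^{-m}\varphi(s)$ with $\varphi$ analytic at $0$. Grades add under multiplication, and $\dx$ raises the grade by one.

\subsection{Continuum Limits}
\begin{prop}\label{cont}
The quantities $N^{-2}\log\tau^2_{n,N}$ and $b^2_{n,N}$ have the asymptotic expansions
$$
F=\sum_{g\ge0}\ep^{2g}F_g,\quad F_g=x^{2-2g}e_g(-s),
\qquad\text{and}\qquad
R=\frac xq\sum_{g\ge0}\ep^{2g}x^{-2g}z_g(s).
$$
The $z_g$ are analytic at $0$, with $z_0(0)=1$ and $z_g(0)=0$ for $g\ge1$. As formal series in $\ep$,
\begin{align}
\dq R&=-R\,\frac{\sinh(\ep\dx)}{\ep}\,R,\label{V}\\
\dx^2F&=\Big(\frac{\ep\dx/2}{\sinh(\ep\dx/2)}\Big)^2\log\frac{qR}{x},\label{Fxx}\\
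\dx\dq F&=-\frac{\ep\dx}{2}\coth\Big(\frac{\ep\dx}{2}\Big)\Big(R-\frac xq\Big),\label{Fxq}\\
\dq^2F&=\frac12R\cosh(\ep\dx)R-\frac{x^2}{2q^2}.\label{Fqq}
\end{align}
\end{prop}

The proof is in Appendix \ref{app}. The valence does not appear in these four equations; it enters only through the definition of $s$.

\subsection{The Equation at Leading Order}
Let $r=xz_0(s)/q$ be the leading term of $R$. At order $\ep^0$, \eqref{V} is the inviscid Burgers equation
\begin{equation}\label{burgers}
\dq r+r\,\dx r=0 .
\end{equation}
In terms of $z_0$ it reads $z_0+\nu sz_0'=z_0\big(z_0+(\nu-1)sz_0'\big)$, that is,
\begin{equation}\label{ode}
D\,sz_0'=z_0(z_0-1).
\end{equation}
Hence $f=(z_0-1)z_0^{-\nu}$ satisfies $sf'=f$, and so $f=z_0'(0)\,s$. At order $\ep^0$, \eqref{Fxx} says that $\log z_0=\dx^2F_0$, which gives $z_0'(0)=\nu(\nu+1)\kappa_0(1)=c_\nu$. This proves \eqref{catalan}.

\subsection{Coordinates Along the Burgers Characteristics}
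By \eqref{burgers}, the vector field
$$
Y=\dx+r^{-1}\dq
$$
satisfies $Yr=0$, and clearly $Yx=1$. Define
$$
y=xD,\qquad w=x-y,\qquad p=\frac wy=\frac1D-1 .
$$
By \eqref{ode}, $x\,\dx\log r=1+(\nu-1)(z_0-1)/D=1/D$. By \eqref{catalan},
$$
w=(\nu-1)x(z_0-1)=-(\nu-1)c_\nu\,t\,r^\nu .
$$
Since $y=x-w$, it follows that
\begin{equation}\label{derivs}
\dx\log r=\frac1y,\qquad \dx w=\nu p,\qquad \dx y=1-\nu p,\qquad Yw=0,\qquad Yy=1 .
\end{equation}
In particular $\dx(rf)=r\nabla f$ for every $f$, where
$$
\nabla=\dx+\frac1y .
$$
Applying \eqref{derivs} to $y^{-m}p^k=w^ky^{-m-k}$ gives the two formulae on which the proof rests:
\begin{align}
\dx\,(y^{-m}p^k)&=y^{-m-1}\big[(\nu k-m-k)\,p^k+\nu(m+k)\,p^{k+1}\big],\label{dmon}\\
Y\,(y^{-m}p^k)&=-(m+k)\,y^{-m-1}p^k.\label{Ymon}
\end{align}
Now $p=(\nu-1)c_\nu s+O(s^2)$ is a local coordinate at $s=0$, and $x=(1+p)y$. So the functions of grade $m$ are exactly the products of $y^{-m}$ with a convergent power series in $p$. By \eqref{Ymon}, $Y$ raises the grade by one.

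All our functions are defined for each integer $\nu\ge2$. Write $f\in\cP_m^d$ if there is one polynomial $A\in\Q[\nu,p]$, of degree at most $d$ in $p$, such that $f=y^{-m}A(\nu,p)$ for every $\nu\ge2$. This $A$ is unique, and we call its degree in $p$ the \emph{degree} of $f$. Put $\cP_m=\bigcup_d\cP_m^d$.

\begin{lemma}\label{key}
\begin{enumerate}
\item[(i)] $\cP_m^d\,\cP_{m'}^{d'}\subset\cP_{m+m'}^{d+d'}$, and both $\dx$ and $\nabla$ map $\cP_m^d$ into $\cP_{m+1}^{d+1}$.
\item[(ii)] If $f$ has grade $m\ge1$ and $Yf\in\cP_{m+1}^d$, then $f\in\cP_m^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{dmon}. For (ii), write $f=y^{-m}\sum_{k\ge0}f_kp^k$. By \eqref{Ymon},
$$
Yf=-y^{-m-1}\sum_{k\ge0}(m+k)f_kp^k .
$$
Each $m+k$ is a positive integer independent of $\nu$. So the $f_k$ are given by polynomials in $\Q[\nu]$, and they vanish for $k>d$.
\end{proof}

\section{Rationality of the Coefficients $z_g$}\label{zg}

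Write $R=r\rho$, where
$$
\rho=\sum_{g\ge0}\ep^{2g}\rho_g,\qquad \rho_g=x^{-2g}\,\frac{z_g}{z_0}.
$$
Thus $\rho_0=1$, and $\rho_g$ has grade $2g$.

\begin{prop}\label{rho}
For $g\ge1$, $\rho_g\in\cP_{2g}^{3g-1}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $\rho_g=y^{-2g}A_g(\nu,p)$. Then
$$
z_g=z_0\,D^{-2g}A_g(\nu,D^{-1}-1).
$$
Expanding in powers of $D^{-1}$ gives the second formula of the theorem. Since $z_g(0)=0$, the polynomial $\sum_\ell a^{(g)}_\ell D^{3g-1-\ell}$ vanishes at $D=1$. It is therefore divisible in $\Q[\nu,D]$ by $1-D=(\nu-1)(z_0-1)$. This gives the first formula, with $P_{3g-2}$ of degree at most $3g-2$. The degree and the pole order are exact by Proposition \ref{sharp} below.
\end{proof}

\subsection{Proof of Proposition \ref{rho}}
Divide \eqref{V} by $r^2$. The left side becomes $r^{-1}(Y-\dx)(r\rho)=Y\rho-\nabla\rho$, so
$$
Y\rho-\nabla\rho=-\rho\,\frac{\sinh(\ep\nabla)}{\ep}\,\rho .
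$$
Take the coefficient of $\ep^{2g}$, with $g\ge1$. On the right, the terms containing $\rho_g$ are $-\nabla\rho_g$ and $-\rho_g/y$. The first cancels against the left side. Since $Yy=1$, what remains is
\begin{equation}\label{rec}
Y(y\rho_g)=-y\,\Forc_g,\qquad
\Forc_g=\sum_{\substack{i+j+k=g\\ i,j<g}}\frac{\rho_i\,\nabla^{2k+1}\rho_j}{(2k+1)!},
\end{equation}
where $i,j,k\ge0$.

Assume the proposition for all indices from $1$ to $g-1$. Then $\nabla\rho_j\in\cP_{2j+1}^{3j}$ for $0\le j<g$; for $j=0$ this holds because $\nabla1=1/y$. By Lemma \ref{key}(i), the term $(i,j,k)$ of $\Forc_g$ lies in $\cP_{2g+1}$, and its degree is at most
\begin{equation}\label{count}
3g-k-1\quad\text{if }i\ge1,\qquad\qquad 3g-k\quad\text{if }i=0 .
\end{equation}
In the second case $k\ge1$, because $j<g$. Hence $y\,\Forc_g\in\cP_{2g}^{3g-1}$. The function $y\rho_g$ has grade $2g-1\ge1$, so Lemma \ref{key}(ii) gives $y\rho_g\in\cP_{2g-1}^{3g-1}$. \qed

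\section{Applications}

\subsection{Rationality of the Coefficients $e_g$}\label{eg}
Because $Yr=0$,
\begin{equation}\label{Y2}
Y^2=\dx^2+2r^{-1}\dx\dq+r^{-2}\dq^2 .
\end{equation}
The three terms on the right are exactly those computed by \eqref{Fxx}--\eqref{Fqq}. We use the expansions
$$
\frac\xi2\coth\frac\xi2=\sum_{k\ge0}\frac{B_{2k}}{(2k)!}\xi^{2k},\qquad
\Big(\frac{\xi/2}{\sinh(\xi/2)}\Big)^2=\sum_{k\ge0}\sigma_k\xi^{2k},\quad \sigma_k=\frac{(1-2k)B_{2k}}{(2k)!}.
$$

\begin{proof}[Proof of Theorem \ref{main1}]
Write $\log\rho=\sum_{h\ge1}\ep^{2h}\phi_h$. Then $\phi_h-\rho_h$ is a rational linear combination of products $\rho_{h_1}\cdots\rho_{h_l}$ with $l\ge2$, all $h_i\ge1$ and $\sum h_i=h$. By Proposition \ref{rho} it lies in $\cP_{2h}^{3h-2}$.

Fix $g\ge2$ and put
$$
G_g=F_g+\sigma_g\,\dx^{2g-3}x^{-1}=x^{2-2g}\Big(e_g+\frac{B_{2g}}{2g(2g-2)}\Big).
$$
This function has grade $2g-2$, and $\dq G_g=\dq F_g$. We have $\log(qR/x)=\log z_0+\log\rho$ and $\dx\log z_0=y^{-1}-x^{-1}$; the term added to $F_g$ cancels the contribution of $x^{-1}$. The coefficients of $\ep^{2g}$ in \eqref{Fxx}--\eqref{Fqq} therefore give
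\begin{align}
\dx^2G_g&=\sum_{k=0}^{g-1}\sigma_k\,\dx^{2k}\phi_{g-k}+\sigma_g\,\dx^{2g-1}y^{-1},\label{Gxx}\\
r^{-1}\dx\dq G_g&=-\sum_{k=0}^{g}\frac{B_{2k}}{(2k)!}\,\nabla^{2k}\rho_{g-k},\label{Gxq}\\
r^{-2}\dq^2G_g&=\frac12\sum_{i+j+k=g}\frac{\rho_i\,\nabla^{2k}\rho_j}{(2k)!}.\label{Gqq}
\end{align}
All three right sides lie in $\cP_{2g}$, by Proposition \ref{rho} and Lemma \ref{key}(i). So $Y^2G_g\in\cP_{2g}$ by \eqref{Y2}. Applying Lemma \ref{key}(ii) in grade $2g-1$, and then in grade $2g-2\ge1$, we obtain
$$
G_g=y^{2-2g}E_g(\nu,p),\qquad E_g\in\Q[\nu,p].
$$

It remains to find the degree $d$ of $E_g$. By \eqref{dmon}, $\dx^2G_g$ has degree $d+2$, and its leading coefficient is that of $E_g$ multiplied by $\nu^2(2g-2+d)(2g+d)$. On the other hand, \eqref{Gxx} shows that $\dx^2G_g-\rho_g$ has degree at most $3g-2$. Hence $d\le3g-3$. Substituting $p=D^{-1}-1$ gives the second formula of the theorem, with
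\begin{equation}\label{top}
\nu^2(5g-5)(5g-3)\,C^{(g)}_{3g-3}=a^{(g)}_{3g-1}.
\end{equation}
Thus $D^{5g-5}e_g$ is a polynomial in $\Q[\nu,D]$ of degree $5g-5$ in $D$, whose leading coefficient is a nonzero constant. It vanishes at $D=1$ because $e_g(0)=0$. Factoring out $1-D$ gives the first formula, with $Q$ of degree $5g-6$. The pole order is exact by \eqref{top} and Proposition \ref{sharp}(i).
\end{proof}

\subsection{Exact Orders and Painlev\'e I}\label{exact}
The coefficient of $z_0^{3g-2}$ in $P_{3g-2}$ is $(1-\nu)^{3g-1}a^{(g)}_0$. So the exactness statements concern only the two extreme coefficients, and both can be read from \eqref{rec}.

\begin{prop}\label{sharp}
Let $g\ge1$.
\begin{enumerate}
\item[(i)] $a^{(g)}_{3g-1}(\nu)>0$ for every $\nu\ge2$.
\item[(ii)] $a^{(g)}_0(\nu)\equiv\frac{(2^{2g}-2)B_{2g}}{2g}\,\nu\pmod{\nu^2}$. In particular $a_0^{(g)}$ is not the zero polynomial.
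\end{enumerate}
\end{prop}

\begin{proof}
(i) The number $\alpha_g=a^{(g)}_{3g-1}$ is the coefficient of $p^{3g-1}$ in $A_g$. By \eqref{count}, only the terms $(0,g-1,1)$ and $(i,g-i,0)$ of $\Forc_g$ can reach degree $3g-1$. By \eqref{dmon}, $\nabla$ multiplies the top coefficient of an element of $\cP_m^d$ by $\nu(m+d)$. Starting from $\nabla1=1/y$ we get $\alpha_1=\nu^2/6$. For $g\ge2$ we get
$$
(5g-2)\alpha_g=\frac{\nu^3}{6}(5g-6)(5g-4)(5g-2)\,\alpha_{g-1}+\nu\sum_{j=1}^{g-1}(5j-1)\,\alpha_j\alpha_{g-j}.
$$
Positivity follows by induction.

(ii) The recursion \eqref{rec} is an identity between polynomials in $\nu$ and $p$, so we may reduce it modulo $\nu^2$. For $m\ge2$ put $\psi_m=(-1)^m(m-1)!\,\nu p\,y^{-m}$. By \eqref{dmon} and \eqref{Ymon},
$$
\nabla^21=\psi_2,\qquad \nabla\psi_m\equiv\psi_{m+1},\qquad Y(y\psi_m)=y\psi_{m+1}.
$$
Define $\beta_g=(2-2^{2g})B_{2g}/(2g)!$, so that $\sum_{g\ge0}\beta_g\xi^{2g}=\xi/\sinh\xi$. We show by induction that $\rho_g\equiv\beta_g\psi_{2g}$ for $g\ge1$. In a term of $\Forc_g$ with $i\ge1$ we have $(j,k)\ne(0,0)$, so both factors are divisible by $\nu$. Therefore
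$$
\Forc_g\equiv\sum_{j=0}^{g-1}\frac{\beta_j}{(2g-2j+1)!}\,\psi_{2g+1}=-\beta_g\psi_{2g+1},
$$
and \eqref{rec} gives $\rho_g\equiv\beta_g\psi_{2g}$. Finally, $a^{(g)}_0=A_g(\nu,-1)\equiv-(2g-1)!\,\beta_g\,\nu$.
\end{proof}

Symmetrizing the sum in (i) gives
$$
\alpha_g=\frac{\nu^3}{6}(5g-4)(5g-6)\,\alpha_{g-1}+\frac\nu2\sum_{j=1}^{g-1}\alpha_j\alpha_{g-j},
$$
which is the recursion that \cite{E1} relates to the first Painlev\'e equation.

\begin{remark}
In Theorem \ref{main2}, the degree of $P_{3g-2}$ is its degree as a polynomial whose coefficients are functions of $\nu$. We do not decide whether the leading coefficient can vanish at some individual integer $\nu\ge2$. The argument of \cite{E1} bounds this degree only from above.
\end{remark}

\subsection{Low Genus and Dependence on the Valence}\label{examples}
For $g=1$ we have $\Forc_1=\frac16\nabla^31=\frac\nu6\,y^{-3}\big((\nu-2)p+3\nu p^2\big)$. Dividing the two coefficients by $2$ and $3$ gives
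$$
A_1=\frac{\nu(\nu-2)}{12}\,p+\frac{\nu^2}{6}\,p^2,
$$
which is the formula for $z_1$ in \cite{EMP}. For $\nu=2$ the next step gives $A_2=\frac{14}9p^4(5+14p)$. Then \eqref{Gxx}--\eqref{Gqq} combine to
$$
Y^2G_2=y^{-4}\Big(-\frac1{40}+\frac p{10}-\frac{p^2}4+\frac{14p^3}3\Big).
$$
Dividing the coefficient of $p^k$ by $(k+2)(k+3)$ gives $E_2=(-3+6p-9p^2+112p^3)/720$. Equivalently,
$$
e_2=\frac{(z_0-1)^3(82+21z_0-3z_0^2)}{720\,(2-z_0)^5},
$$
in agreement with \cite{BIZ,EMP}.

\begin{remark}
The same proof bounds the degrees in $\nu$. Require in the definition of $\cP_m^d$ that $A$ also have degree at most $d$ in $\nu$. Since \eqref{dmon} is linear in $\nu$, Lemma \ref{key} and Proposition \ref{rho} hold with the same proofs, and so $\deg a^{(g)}_\ell\le3g-1$. The coefficient of $\nu$ in \eqref{dmon} is the map $p^k\mapsto kp^k+(m+k)p^{k+1}$, which is injective on polynomials for $m\ge1$. Thus $\dx$ raises the degree in $\nu$ by exactly one, and \eqref{Gxx} gives $\deg C^{(g)}_\ell\le3g-3$.

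Gharakhloo and Lasic Latimer \cite{GL} conjectured that these coefficients are polynomials of degrees $3g-1$ and $3g-3$. The second case is treated in \cite{GXYZ}. We obtain polynomiality and the upper bound in both cases, but we do not show that every coefficient attains its bound.
\end{remark}

\appendix
\section{Lattice Identities and their Continuum Limits}\label{app}

This appendix proves Proposition \ref{cont}.

\subsection{Identities at Finite $n$}
Fix $N$. Write $Z_n=Z_{n,N}$, $R_n=b^2_{n,N}$ with $R_0=0$, and $h_n=\int\pi_n^2e^{-NV}d\lambda$. Recall from \cite{Sz} that $Z_n=n!\,h_0\cdots h_{n-1}$ and $R_n=h_n/h_{n-1}$, and that $R_n=x/q$ in the Hermite case $t=0$.

The polynomial $\dq\pi_n$ has degree less than $n$, so it is orthogonal to $\pi_n$. Hence $\dq h_n=-\frac N2\int(\lambda\pi_n)^2e^{-NV}d\lambda$, and the three-term recurrence gives
\begin{equation}\label{h}
\dq\log h_n=-\frac N2(R_n+R_{n+1}).
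\end{equation}
Subtracting two consecutive instances gives the Volterra lattice
\begin{equation}\label{volterra}
\dq R_n=-\frac N2\big(R_nR_{n+1}-R_{n-1}R_n\big).
\end{equation}
Summing \eqref{h} gives $\dq\log Z_n=-\frac N2\sum_{k<n}(R_k+R_{k+1})$. When we differentiate again, the sum telescopes by \eqref{volterra}:
\begin{equation}\label{BI}
\dq^2\log Z_n=\frac{N^2}4R_n(R_{n+1}+R_{n-1}).
\end{equation}
Put $L_n=\ep^2\log\tau^2_{n,N}$. From each of $\log R_n=\log h_n-\log h_{n-1}$, \eqref{h} and \eqref{BI}, subtract its $t=0$ case. This yields
\begin{align}
L_{n+1}-2L_n+L_{n-1}&=\ep^2\log(qR_n/x),\label{L1}\\
\dq(L_{n+1}-L_n)&=-\frac\ep2\Big(R_n-\frac xq+R_{n+1}-\frac{x+\ep}q\Big),\label{L2}\\
\dq^2L_n&=\frac14R_n(R_{n+1}+R_{n-1})-\frac{x^2}{2q^2}.\label{L3}
\end{align}

\subsection{Passage to the Limit}
Rescaling the eigenvalues by $\sqrt{x/q}$ shows that $\tau^2_{n,N}(q,t)=\tau^2_{n,n}(1,-s)$. By Theorem \ref{EM}, then, $L_n\sim F$ uniformly for $(x,q)$ near $(1,1)$ and small $t\ge0$, and the expansion may be differentiated in $q$. By uniformity and Taylor's theorem, replacing $n$ by $n\pm1$ acts on it as $e^{\pm\ep\dx}$. So \eqref{L1} shows that $R_n$ has a uniform expansion, also differentiable in $q$, namely
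\begin{equation}\label{Rdef}
R=\frac xq\exp\Big(\frac{2\cosh(\ep\dx)-2}{\ep^2}\,F\Big).
\end{equation}
The exponent is even in $\ep$. Its coefficient of $\ep^{2g}$ is a linear combination of the functions $\dx^{2k+2}F_{g-k}$, so it has grade $2g$ and vanishes at $s=0$. Hence $R$ has the form stated in Proposition \ref{cont}, and for $q=1$ this is \eqref{zexp}.

Asymptotic coefficients are unique. Therefore \eqref{volterra}, \eqref{L2} and \eqref{L3} hold order by order for $F$ and $R$, with the shifts replaced by $e^{\pm\ep\dx}$. They hold first for rational $x$ and small $t\ge0$, and then near $(1,1,0)$ by analyticity. The first and third of these identities are \eqref{V} and \eqref{Fqq}. Applying the power series $\ep\dx/(e^{\ep\dx}-1)$ to the second and dividing by $\ep$ gives \eqref{Fxq}. Finally, \eqref{Fxx} follows from \eqref{Rdef}, because $2\cosh\xi-2=4\sinh^2(\xi/2)$. \qed

\begin{thebibliography}{99}

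\bibitem{AMM} G. \'Alvarez, L. Mart\'inez Alonso and E. Medina, \emph{An efficient method for computing genus expansions and counting numbers in the Hermitian matrix model}, Nuclear Phys. B 848 (2011); arXiv:1101.2727.

\bibitem{ACKM} J. Ambj{\o}rn, L. Chekhov, C. F. Kristjansen and Yu. Makeenko, \emph{Matrix model calculations beyond the spherical limit}, Nuclear Phys. B 404 (1993), 127--172.

\bibitem{BIZ} D. Bessis, C. Itzykson and J.-B. Zuber, \emph{Quantum field theory techniques in graphical enumeration}, Adv. in Appl. Math. 1 (1980), 109--157.

\bibitem{BI} P. Bleher and A. Its, \emph{Asymptotics of the partition function of a random matrix model}, Ann. Inst. Fourier 55 (2005), 1943--2000.

\bibitem{CC} S. R. Carrell and G. Chapuy, \emph{Simple recurrence formulas to count maps on orientable surfaces}, J. Combin. Theory Ser. A 133 (2015), 58--75.

\bibitem{DLYZ} B. Dubrovin, S.-Q. Liu, D. Yang and Y. Zhang, \emph{Hodge--GUE correspondence and the discrete KdV equation}, Comm. Math. Phys. 379 (2020); arXiv:1612.02333.

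\bibitem{DY} B. Dubrovin and D. Yang, \emph{Remarks on intersection numbers and integrable hierarchies. I. Quasi-triviality}, arXiv:1905.08106.

\bibitem{E1} N. M. Ercolani, \emph{Caustics, counting maps and semi-classical asymptotics}, Nonlinearity 24 (2011), 481--526.

\bibitem{E2} N. M. Ercolani, \emph{Conservation laws of random matrix theory}, MSRI Publications 65 (2014); arXiv:1203.6123.

\bibitem{EM} N. M. Ercolani and K. D. T-R McLaughlin, \emph{Asymptotics of the partition function for random matrices via Riemann--Hilbert techniques and applications to graphical enumeration}, Int. Math. Res. Not. 2003, no. 14, 755--820.

\bibitem{EMP} N. M. Ercolani, K. D. T-R McLaughlin and V. U. Pierce, \emph{Random matrices, graphical enumeration and the continuum limit of Toda lattices}, Comm. Math. Phys. 278 (2008), 31--81.

\bibitem{EW} N. M. Ercolani and P. Waters, \emph{Relating random matrix map enumeration to a universal symbol calculus for recurrence operators in terms of Bessel--Appell polynomials}, arXiv:1907.08026.

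\bibitem{Ey} B. Eynard, \emph{Counting Surfaces}, Birkh\"auser, 2016.

\bibitem{GXYZ} E. Garcia-Failde, J. Xu, D. Yang and D. Zagier, \emph{On enumeration of $b$-angulations of surfaces from an integrability perspective}, arXiv:2604.26354.

\bibitem{GL} R. Gharakhloo and T. Lasic Latimer, \emph{Explicit enumeration and large-valence asymptotics of even-valent maps}, arXiv:2505.01633.

\bibitem{KvM} M. Kac and P. van Moerbeke, \emph{On an explicitly soluble system of nonlinear differential equations related to certain Toda lattices}, Adv. Math. 16 (1975), 160--169.

\bibitem{KZ} M. Kazarian and P. Zograf, \emph{Rationality in map and hypermap enumeration by genus}, arXiv:1609.05493.

\bibitem{LZ} S.-Q. Liu and Y. Zhang, \emph{On quasitriviality and integrability of a class of scalar evolutionary PDEs}, J. Geom. Phys. 57 (2006); arXiv:nlin/0510019.

\bibitem{Lo} B. Louf, \emph{Simple formulas for constellations and bipartite maps with prescribed degrees}, Canad. J. Math. 73 (2021).

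\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
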